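# Homological smoothness and Calabi–Yau duality for generalized Weyl algebras of any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu determined when a rank one generalized Weyl algebra over $k[z]$ or $k[z_1,z_2]$ is homologically smooth, and computed its Nakayama automorphism. We solve both problems in every rank, over every base algebra of type $FP_\infty$, commutative or not. We also give a criterion for finite global dimension that needs no hypothesis on the base. Over a commutative affine base, smoothness is a normal crossings condition. The results also cover twisted generalized Weyl algebras of type $(A_1)^n$ and Bell–Rogalski algebras with invertible ideals, over commutative rings.

## 1. Introduction

### Conventions

Let $k$ be any field. For a $k$-algebra $R$, let $\operatorname{gl}R$ be its left global dimension and let $\operatorname{hd}R=\operatorname{pd}_{R^e}R$. Recall that $\operatorname{gl}R\le\operatorname{hd}R$. **The symbol $\dim$ stands for either $\operatorname{gl}$ or $\operatorname{hd}$.**

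We say that $R$ is $FP_\infty$ if it has a resolution by finitely generated projective $R^e$-modules. This is automatic when $R^e$ is noetherian. We say that $R$ is (homologically) *smooth* if it is $FP_\infty$ and $\operatorname{hd}R<\infty$. The zero algebra counts as smooth, with both dimensions zero.

Put $U^q(R)=H^q(R,R\otimes R)$. The Hochschild cohomology is computed with the outer bimodule structure, and $U^q(R)$ is a bimodule through the inner structure $r*(u\otimes v)*s=us\otimes rv$. An automorphism $\sigma$ of $R$ acts semilinearly on $U^q(R)$ by
$$\sigma_*[c]=[(\sigma\otimes\sigma)\circ c\circ(\sigma^{-1})^{\otimes q}].$$

A smooth algebra $R$ is *twisted Calabi–Yau of dimension $d$* if $U^q(R)=0$ for $q\ne d$ and $U^d(R)$ is invertible. If $\omega$ is a basis of $U^d(R)$ on each side, then $\omega r=\nu(r)\omega$ defines a *Nakayama automorphism* $\nu$. If one can take $\nu=\mathrm{id}$, then $R$ is *Calabi–Yau*.

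Let $\sigma_1,\dots,\sigma_n$ be commuting automorphisms of an algebra $B$. Let $a_1,\dots,a_n$ be central elements, possibly zero divisors, with $\sigma_i(a_j)=a_j$ for $i\neq j$. Bavula's *generalized Weyl algebra* (GWA) $B(\sigma,a)$ of rank $n$ [Ba1] is generated over $B$ by $x_i,y_i$, subject to
$$x_ib=\sigma_i(b)x_i,\qquad y_ib=\sigma_i^{-1}(b)y_i,\qquad y_ix_i=a_i,\qquad x_iy_i=\sigma_i(a_i),$$
with generators of different indices commuting. It is free over $B$ on each side, with basis
$$v_g=\prod_{g_i>0}x_i^{g_i}\prod_{g_i<0}y_i^{-g_i}\qquad(g\in\mathbb Z^n).$$

### Previously known results

Liu [L1] proved that a rank one GWA over $k[z]$ is smooth exactly when $(a,a')=(1)$, and that it is then twisted Calabi–Yau. In [L2] he treated rank one over $k[z_1,z_2]$, where the criterion is $(a,\partial_1a,\partial_2a)=(1)$. In both cases the Nakayama automorphism is given by the Jacobian of $\sigma$.

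To my knowledge these are the most general smoothness criteria for GWAs in the literature. They are the cases recorded in Gaddis's survey [Ga, §6]. That survey also notes that there is no general criterion for the global dimension of twisted GWAs or Bell–Rogalski algebras.

The global dimension of rank one GWAs over commutative noetherian rings was studied by Hodges, Jordan and Bavula [Ho, Jo, Ba2]. I claim no novelty for that case of Theorem C(1) below. The twisted Calabi–Yau property is known to pass to Ore extensions [LWW], and to suitable smash products and Hopf–Galois extensions [LM, Zh]. The latter results apply when all the $a_i$ are units.

### New results

**Definition.** A *Weyl extension of $B$ of rank $n$* is a $\mathbb Z^n$-graded algebra $A$ with $A_0=B$ such that:

* **(W1)** each $A_g$ is an invertible $B$-bimodule;
* **(W2)** multiplication $A_g\otimes_BA_h\to A_{g+h}$ is bijective whenever $g_ih_i\ge0$ for all $i$.

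Its *cube algebra* is
$$\Lambda(A)=(A_{h-g})_{g,h\in\{0,1\}^n}\subset \mathrm{Mat}_{2^n}(A),$$
which is a finitely generated projective $B$-module on each side. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^n$. Multiplication gives pairings
$$\alpha_i:\ L_i:=A_{-\varepsilon_i}\otimes_BA_{\varepsilon_i}\longrightarrow B.$$
Put $\mathfrak a_i=\operatorname{im}\alpha_i$, and $\mathfrak a_I=\sum_{i\in I}\mathfrak a_i$ for $I\subseteq\{1,\dots,n\}$. The empty set is always allowed, with $\mathfrak a_\emptyset=0$.

Every GWA is a Weyl extension, with $\mathfrak a_i=(a_i)$. So is every Bell–Rogalski algebra [BR, GRW] over a commutative ring whose defining ideals $H_i,J_i$ are invertible. Indeed, its components are invertible ideals times monomials $t^g$, and these ideals multiply within each orthant by definition. Here $\mathfrak a_i=\sigma_i^{-1}(H_iJ_i)$. This second class contains the twisted GWAs of type $(A_1)^n$ over commutative rings [GRW, §2].

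In the following theorems, $A$ is a Weyl extension of $B$ of rank $n$.

**Theorem A (arbitrary base).**

1. $\dim B\le\dim\Lambda(A)\le\dim A\le\dim\Lambda(A)+n$.
2. $\Lambda(A)$ is smooth if and only if both $A$ and $B$ are smooth. If $B$ is $FP_\infty$, then $A$ is smooth if and only if $\Lambda(A)$ is smooth.
3. For GWAs, $\Lambda(B(\sigma,a))\cong\Lambda(B(\mathrm{id},a))$. Hence finiteness of $\dim B(\sigma,a)$ does not depend on $\sigma$. If $B$ is $FP_\infty$, neither does smoothness.

Call $A$ *nondegenerate* if $\alpha_j\otimes_B B/\mathfrak a_I$ is injective whenever $j\notin I$. For a GWA, this says that $a_j$ is a non-zero-divisor modulo $(a_i:i\in I)$.

**Theorem B (criterion by quotients).** Suppose $A$ is nondegenerate. Then $\dim A<\infty$ if and only if $\dim B/\mathfrak a_I<\infty$ for every $I$. If $B$ is $FP_\infty$, then $A$ is smooth if and only if every $B/\mathfrak a_I$ is smooth.

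**Theorem C (commutative base).** Let $B$ be commutative and noetherian. Nondegeneracy is not assumed. The ideals $\mathfrak a_i$ are locally principal, and the following hold.

1. $\operatorname{gl}A<\infty$ if and only if $\operatorname{gl}B<\infty$ and, for each maximal ideal $\mathfrak m$, local generators of those $\mathfrak a_i$ contained in $\mathfrak m$ form a linearly independent family in $\mathfrak m/\mathfrak m^2$.
2. Suppose $B$ is essentially of finite type over $k$. Then $A$ is smooth if and only if each $\operatorname{Spec}B/\mathfrak a_I$ is either empty, or smooth over $k$ and of pure codimension $|I|$ in $\operatorname{Spec}B$.

**Theorem D (duality).** Let $B\neq0$ be $FP_\infty$. For all $q\in\mathbb Z$ there are $B$-bimodule maps $\theta:U^q(B)\to U^{q+n}(A)$ inducing bijections
$$U^q(B)\otimes_BA\ \xrightarrow{\ \sim\ }\ U^{q+n}(A)\ \xleftarrow{\ \sim\ }\ A\otimes_BU^q(B).\tag{1}$$
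If $x$ is a basis of some $A_{\pm\varepsilon_i}$ on each side, with $xb=\sigma(b)x$, then
$$x\,\theta(u)=\theta(\sigma_*u)\,x.\tag{2}$$
Consequently:

1. If $A$ is smooth, then $\operatorname{hd}A=\operatorname{hd}B+n$.
2. $A$ is twisted Calabi–Yau of dimension $d+n$ if and only if $\Lambda(A)$ is smooth and $B$ is twisted Calabi–Yau of dimension $d$.
3. Suppose $A=B(\sigma,a)$ is smooth, and $B$ is twisted Calabi–Yau with Nakayama automorphism $\nu_B$ defined by $\omega$. Define units $u_i\in B$ by $\omega=u_i\,\sigma_{i*}\omega$. Then $A$ has Nakayama automorphism
$$\nu|_B=\nu_B,\qquad \nu(x_i)=u_ix_i,\qquad \nu(y_i)=y_iu_i^{-1}.$$

**Corollary E.** Let $A=B(\sigma,a)$ be a GWA of rank $n$ over a smooth commutative affine domain $B$ of Krull dimension $d$.

1. If $A$ is smooth, it is twisted Calabi–Yau of dimension $d+n$. It is then Calabi–Yau if and only if $\Omega^d_{B/k}$ has a generator fixed by all the $\sigma_i$.
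2. Let $B=k[z_1,\dots,z_d]$. Then $A$ is smooth if and only if, for every nonempty $I$, the $a_i$ with $i\in I$ and the $|I|\times|I|$ minors of $(\partial a_i/\partial z_s)_{i\in I,\,s\le d}$ together generate $B$. Its Nakayama automorphism is then as in Theorem D(3), with $\nu_B=\mathrm{id}$ and $u_i=\det(\partial\sigma_i(z_r)/\partial z_s)$.

The smoothness and Calabi–Yau theorems of [L1] and [L2] are the cases $(n,d)=(1,1)$ and $(1,2)$ of Corollary E.

Liu's proofs use explicit periodic resolutions. Ours rest on one short exact sequence, Proposition 3.1, modelled on Mayer–Vietoris sequences for HNN extensions of rings (compare [Di]). Proposition 5.1 uses the method of stratifying ideals [CPS]. The restriction maps in §6 are comparison maps for a Morita context, of the kind studied in [Bu].

## 2. Two elementary lemmas

Call an extension of algebras $R\subset S$ *split projective* if $S$ is projective over $R$ on each side and $R$ is an $R$-bimodule summand of $S$. Examples are $B\subset A$ and the diagonal embedding $B\subset\Lambda(A)$.

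**Lemma 2.1.** Let $R\subset S$ be split projective.

(a) $\dim R\le\dim S$.

(b) Suppose $S$ is a finite direct sum of invertible $R$-bimodules. If $R$ is $FP_\infty$, so is $S$. If $S$ is smooth, so is $R$.

(c) Let $X$ be an $S$-bimodule, and let $L\to X$ be a map of $R$-bimodules inducing bijections $L\otimes_RS\to X\leftarrow S\otimes_RL$. Then $X$ is invertible if and only if $L$ is. The "if" direction holds for any algebra homomorphism $R\to S$.

*Proof.* (a) Projective $S^e$-modules are projective over $R^e$, and $R$ is a summand of $S$. Likewise, projective $S$-modules are projective over $R$, and every $R$-module $Y$ is a summand of $S\otimes_RY$.

(b) Here $S^e$ is finitely generated projective over $R^e$. The second claim follows by restricting a resolution and passing to a summand.

For the first claim, tensoring with an invertible bimodule is an autoequivalence, so $S$ is of type $FP_\infty$ as an $R^e$-module. Any $S^e$-module of type $FP_\infty$ over $R^e$ is a quotient of some $(S^e)^r$, and the kernel is again of type $FP_\infty$ over $R^e$. Iterating gives the required resolution of $S$.

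(c) Suppose $L$ is invertible. Then $X_S\cong L\otimes_RS$ is a progenerator. The map
$$S\to\operatorname{End}(X_S)=\operatorname{Hom}_{R^{op}}(L,S\otimes_RL)$$
is bijective because $-\otimes_RL$ is an equivalence. So $X$ is invertible.

Conversely, suppose $X$ is invertible. Then $L_R$ is projective, being a summand of $X_R$. It is finitely generated because $S$ is faithfully flat over $R$. Therefore the displayed bijection is obtained by applying $S\otimes_R-$ to $R\to\operatorname{End}(L_R)$, so this last map is bijective too. The same holds on the other side, and Morita theory shows that $L$ is invertible. ∎

**Lemma 2.2.** Let $f=f'+f'':\bigoplus_{m\in\mathbb Z}X_m\to\bigoplus_{m\in\mathbb Z}Y_m$ be linear, with $f'(X_m)\subset Y_m$ and $f''(X_m)\subset Y_{m+1}$. Suppose that $f'':X_m\to Y_{m+1}$ is bijective for $m\ge0$, and that $f':X_m\to Y_m$ is bijective for $m<0$. Then $f$ is injective and $\bigoplus Y_m=\operatorname{im}f\oplus Y_0$.

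*Proof.* Modulo $Y_0$, the map $f$ is the direct sum of maps $\bigoplus_{m\ge0}X_m\to\bigoplus_{m>0}Y_m$ and $\bigoplus_{m<0}X_m\to\bigoplus_{m<0}Y_m$. For the increasing filtrations by $|m|$, both are triangular with bijective diagonal. So both are bijective. ∎

## 3. A Mayer–Vietoris sequence in rank one

Let $n=1$. Write $P=A_1$, $Q=A_{-1}$ and
$$\Lambda=\Lambda(A)=\begin{pmatrix}B&P\\Q&B\end{pmatrix},$$
with diagonal idempotents $e_1,e_2$. Let $M=A^{1\times2}$, an $(A,\Lambda)$-bimodule, and $N=A^{2\times1}$, a $(\Lambda,A)$-bimodule. They are the direct sums of the $\Lambda$-submodules $M_m=(A_m,\ A_{m+1})$ and $N_m=\binom{A_{m+1}}{A_m}$. By (W2),
$$M_m\cong\begin{cases}A_m\otimes_Be_1\Lambda,&m\ge0,\\ A_{m+1}\otimes_Be_2\Lambda,&m<0,\end{cases}\qquad
N_m\cong\begin{cases}\Lambda e_2\otimes_BA_m,&m\ge0,\\ \Lambda e_1\otimes_BA_{m+1},&m<0.\end{cases}\tag{3}$$
In particular, $M$ and $N$ are projective over $\Lambda$.

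Define $\iota_1,\iota_2:A\otimes_BA\to M\otimes_\Lambda N$ by
$$\iota_1(u\otimes v)=(u,0)\otimes\tbinom v0,\qquad \iota_2(u\otimes v)=(0,u)\otimes\tbinom 0v.$$
Let $\mu:M\otimes_\Lambda N\to A$ be the product of a row and a column.

**Proposition 3.1.** The following sequence of $A$-bimodules is exact:
$$0\to A\otimes_BA\xrightarrow{\ \iota_1-\iota_2\ }M\otimes_\Lambda N\xrightarrow{\ \mu\ }A\to0.\tag{4}$$

*Proof.* Put $X_m=A_{m+1}\otimes_BA$ and $Y_m=M_m\otimes_\Lambda N$. By (3), $\iota_1:X_m\to Y_{m+1}$ is bijective for $m\ge0$, and $\iota_2:X_m\to Y_m$ is bijective for $m<0$. By Lemma 2.2, $\iota_1-\iota_2$ is injective and its image has complement $Y_0$. The map $\mu$ kills this image and sends $Y_0=e_1\Lambda\otimes_\Lambda N$ bijectively onto $A$. ∎

**Proposition 3.2.** We have $\dim B\le\dim\Lambda\le\dim A\le\dim\Lambda+1$. If $B$ is $FP_\infty$, so are $\Lambda$ and $A$.

*Proof.* The extension $\Lambda\subset\mathrm{Mat}_2(A)$ is split projective. Indeed, $\mathrm{Mat}_2(A)$ is $M^{\oplus2}$ as a right module and $N^{\oplus2}$ as a left module. Moreover, $\Lambda$ is the degree zero part of the grading with components
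$$\begin{pmatrix}A_m&A_{m+1}\\A_{m-1}&A_m\end{pmatrix}.$$
Lemma 2.1(a) and Morita invariance give the first two inequalities.

The functors $A\otimes_B-\otimes_BA$ and $M\otimes_\Lambda-\otimes_\Lambda N$ are exact. They preserve projective bimodules and finitely generated projective bimodules. So (4) gives $\operatorname{hd}A\le\max(\operatorname{hd}\Lambda,\operatorname{hd}B+1)$. Together with Lemma 2.1(b), it also gives the statement about $FP_\infty$.

Finally, (4) splits as a sequence of right modules. For each left $A$-module $Y$ it therefore gives an exact sequence
$$0\to A\otimes_BY\to M\otimes_\Lambda(N\otimes_AY)\to Y\to0.$$
Hence $\operatorname{gl}A\le\max(\operatorname{gl}\Lambda,\operatorname{gl}B+1)$. ∎

## 4. Proof of Theorem A

Let $A$ have rank $n\ge1$. Put
$$A[m]=\bigoplus_{g_n=m}A_g,\qquad A'=A[0],\qquad W=\begin{pmatrix}A'&A[1]\\A[-1]&A'\end{pmatrix}.$$
Grade $A'$ and $W$ by the first $n-1$ coordinates. Clearly $A'$ is a Weyl extension of $B$ of rank $n-1$.

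**Lemma 4.1.** The algebra $A=\bigoplus_mA[m]$ is a Weyl extension of $A'$ of rank one, with cube algebra $W$. The algebra $W$ is a Weyl extension of $W_0$ of rank $n-1$, and $\Lambda(W)=\Lambda(A)$.

*Proof.* Embed $B$ and $A_g$, for $g\in\mathbb Z^{n-1}$, diagonally in $W$. By (W2), multiplication gives identifications
$$A[m]=A_{m\varepsilon_n}\otimes_BA'=A'\otimes_BA_{m\varepsilon_n},\qquad W_g=A_g\otimes_BW_0=W_0\otimes_BA_g.$$
Lemma 2.1(c) now gives (W1) in both cases. Condition (W2) follows from
$$A[m]\otimes_{A'}A[l]=A_{m\varepsilon_n}\otimes_BA_{l\varepsilon_n}\otimes_BA',\qquad W_g\otimes_{W_0}W_h=A_g\otimes_BA_h\otimes_BW_0.$$
The algebra $\Lambda(W)$ is $\Lambda(A)$ written in $2\times2$ blocks. ∎

*Proof of Theorem A.* (1) The first inequality is Lemma 2.1(a). The others are trivial for $n=0$. For $n\geq1$, induction applied to $W$ and Proposition 3.2 applied to $A'\subset A$ give
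$$\dim\Lambda(W)\le\dim W\le\dim A\le\dim W+1\le\dim\Lambda(W)+n.$$

(2) Suppose $B$ is $FP_\infty$. Then so is $A$, by Proposition 3.2 and induction, and so is $\Lambda(A)$, by Lemma 2.1(b). By (1), $A$ is smooth exactly when $\Lambda(A)$ is. For arbitrary $B$, smoothness of $\Lambda(A)$ implies smoothness of $B$ by Lemma 2.1(b). Both assertions follow.

(3) For $g,h\in\{0,1\}^n$, let $E_{gh}$ be the matrix with $v_{h-g}$ in position $(g,h)$ and zeros elsewhere. Write $\sigma^g=\prod\sigma_i^{g_i}$ and $\mathbf 1=(1,\dots,1)$. Embed $B$ in $\Lambda(A)$ by
$$\rho(b)=\operatorname{diag}\big(\sigma^{\mathbf 1-g}(b)\big)_g .$$
The $E_{gh}$ form a basis over $\rho(B)$. They commute with $\rho(B)$, because $v_{h-g}\,b=\sigma^{h-g}(b)v_{h-g}$.

The element $\sigma^{\mathbf 1-g}(a_i)$ equals $x_iy_i$ if $g_i=0$, and equals $y_ix_i$ if $g_i=1$. Therefore
$$E_{gh}E_{h'l}=\delta_{hh'}\ \rho\Big(\prod_{i:\ g_i=l_i\ne h_i}a_i\Big)E_{gl}.$$
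This multiplication table does not involve $\sigma$. ∎

## 5. Proofs of Theorems B and C

**Proposition 5.1.** In the notation of §3, suppose $Q\otimes_BP\to B$ is injective. Put $C=B/QP=\Lambda/\Lambda e_1\Lambda$. Then $\dim\Lambda<\infty$ if and only if $\dim B<\infty$ and $\dim C<\infty$. If $B$ is $FP_\infty$, so is $C$.

*Proof.* Inspecting matrix entries gives exact sequences
$$0\to\Lambda e_1\otimes_Be_1\Lambda\to\Lambda\to C\to0,\tag{5}$$
$$0\to\Lambda e_1\otimes_BP\to\Lambda e_2\to C\to0,\qquad 0\to Q\otimes_Be_1\Lambda\to e_2\Lambda\to C\to0.\tag{6}$$
By (6), $C$ has projective dimension at most one over $\Lambda$ on each side. A left $C$-module $Y$ satisfies $e_1Y=0$. So (6) also gives $C\otimes_\Lambda Y=Y$ and $\operatorname{Tor}^\Lambda_{>0}(C,Y)=0$.

Thus $C\otimes_\Lambda-$ turns a $\Lambda$-projective resolution of $Y$ into a $C$-projective one. Taking $Y=C$, we also see that $C\otimes_\Lambda-\otimes_\Lambda C$ turns a projective bimodule resolution of $\Lambda$ into one of $C$. Hence $\dim C\le\dim\Lambda$, and $C$ is $FP_\infty$ when $\Lambda$ is. With Proposition 3.2, this proves "only if" and the last assertion.

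Conversely, $\operatorname{pd}_{\Lambda^e}(C\otimes C)\le2$, so (5) gives
$$\operatorname{hd}\Lambda\le\max(\operatorname{hd}B,\operatorname{hd}C+2).$$
For global dimension, let $Y$ be any $\Lambda$-module and consider $\Lambda e_1\otimes_Be_1Y\to Y$. The source has projective dimension at most $\operatorname{gl}B$. The kernel and cokernel are $C$-modules, so their projective dimensions over $\Lambda$ are at most $\operatorname{gl}C+1$. This bounds $\operatorname{pd}Y$ independently of $Y$. ∎

Return to rank $n$ and the notation of §4.

**Lemma 5.2.** Suppose $\alpha_n$ is injective. Then $\bar A=A'/\mathfrak a_nA'$ is a Weyl extension of $\bar B=B/\mathfrak a_n$ of rank $n-1$, with pairings $\alpha_j\otimes_B\bar B$ for $j<n$. Moreover,
$$\dim A<\infty\iff\dim A'<\infty\ \text{ and }\ \dim\bar A<\infty.$$

*Proof.* We have $A[-1]\otimes_{A'}A[1]=L_n\otimes_BA'=A'\otimes_BL_n$. Since $A'$ is flat over $B$, the multiplication map from this bimodule to $A'$ is injective. Its image is the graded ideal $\mathfrak a_nA'=A'\mathfrak a_n$. Propositions 3.2 and 5.1, applied to $A'\subset A$, give the equivalence.

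Next, $\bar A_g=\bar B\otimes_BA_g=A_g\otimes_B\bar B$, which is invertible by Lemma 2.1(c). Finally, the identity $\bar A_g\otimes_{\bar B}\bar A_h=A_g\otimes_BA_h\otimes_B\bar B$ gives (W2) and identifies the pairings. ∎

*Proof of Theorem B.* Use induction on $n$, the case $n=0$ being trivial. Both $A'$ and $\bar A$ are nondegenerate. The quotients attached to $A'$ are the $B/\mathfrak a_I$ with $n\notin I$. Those attached to $\bar A$ are the $B/\mathfrak a_I$ with $n\in I$. So Lemma 5.2 proves the first assertion.

If $B$ is $FP_\infty$, so is $\bar B$, by Proposition 5.1 applied to $\bigoplus_mA_{m\varepsilon_n}$. By the same induction, every $B/\mathfrak a_I$ is $FP_\infty$. So is $A$, by §4. The second assertion is therefore the first one with $\dim=\operatorname{hd}$. ∎

Now let $B$ be commutative and noetherian. Each $L_i$ is a progenerator as a right module, with commutative endomorphism ring. It is therefore projective of rank one. In particular, $\mathfrak a_i$ is locally principal.

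**Lemma 5.3.** If $B$ is commutative noetherian and $\operatorname{gl}A<\infty$, then $A$ is nondegenerate.

*Proof.* First let $n=1$. Both $B$ and $\Lambda$ have finite global dimension, so $B$ is a finite product of domains.

Let $\mathcal S$ be the class of nonzero $\Lambda$-modules $Y$ which are projective over $B$ and satisfy $Y=e_iY$ for some $i$. For such a $Y$, write $\{i,j\}=\{1,2\}$. The surjection $\Lambda e_i\otimes_BY\to Y$ has projective source. Its kernel is $e_j\Lambda e_i\otimes_BY$, which again lies in $\mathcal S$.

This surjection does not split. The image of a section would contain $e_i\otimes Y$, which generates the source, whereas the kernel is nonzero. So each member of $\mathcal S$ is nonprojective and has a syzygy in $\mathcal S$. Since $\operatorname{gl}\Lambda<\infty$, the class $\mathcal S$ is empty.

Suppose $\alpha_1$ is not injective. As $L_1$ has rank one, $\alpha_1$ vanishes on $L_1f$ for some primitive idempotent $f\in B$. Then $Bf$ is a module over $B/\mathfrak a_1=\Lambda/\Lambda e_1\Lambda$ and lies in $\mathcal S$, a contradiction.

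For general $n$, use induction. Repeated use of $\operatorname{gl}A'\le\operatorname{gl}A$, after permuting coordinates, shows that each $\bigoplus_mA_{m\varepsilon_j}$ has finite global dimension. So each $\alpha_j$ is injective, which settles $I=\emptyset$. If $I\ne\emptyset$, renumber so that $n\in I$. Lemma 5.2 gives $\operatorname{gl}\bar A<\infty$, so $\bar A$ is nondegenerate by induction. This gives the required injectivity for $I$. ∎

*Proof of Theorem C.* (1) At a maximal ideal $\mathfrak m$, trivialize the right modules $L_i$. Then $\alpha_i$ becomes multiplication by a local generator $a_i$ of $\mathfrak a_i$. Put $I(\mathfrak m)=\{i:\mathfrak a_i\subset\mathfrak m\}$. Nondegeneracy says exactly that, for every $\mathfrak m$, the family $(a_i)_{i\in I(\mathfrak m)}$ is a regular sequence in $B_{\mathfrak m}$, in any order.

Suppose $\operatorname{gl}A<\infty$. By Lemma 5.3 and Theorem B, the rings $B_{\mathfrak m}$ and $B_{\mathfrak m}/(a_i:i\in I(\mathfrak m))$ are regular, and their Krull dimensions differ by $|I(\mathfrak m)|$. Comparing embedding dimensions gives the linear independence.

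Conversely, the stated condition makes each such family part of a regular system of parameters. Then $A$ is nondegenerate, and every $B/\mathfrak a_I$ is regular of Krull dimension at most $\operatorname{gl}B$. Theorem B applies.

(2) A commutative algebra essentially of finite type has noetherian enveloping algebra. We use the standard fact that it is homologically smooth exactly when it is smooth over $k$, that is, geometrically regular.

If $A$ is smooth, then $\operatorname{gl}A<\infty$, so $A$ is nondegenerate. This gives the codimensions, and Theorem B gives smoothness of the quotients. Conversely, the condition for $I=\emptyset$ makes $B$ regular, hence Cohen–Macaulay. The codimension conditions then imply nondegeneracy, and Theorem B shows that $A$ is smooth. ∎

## 6. Proof of Theorem D

Throughout this section $B$ is $FP_\infty$. In Steps 1–3, let $n=1$ and use the notation of §3.

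### Step 1. A long exact sequence

For a $\Lambda$-bimodule $Y$, multiplication $\Lambda e_i\otimes_Be_i\Lambda\to\Lambda$ induces a map
$$r_i:H^q(\Lambda,Y)\to\operatorname{Ext}^q_{\Lambda^e}(\Lambda e_i\otimes_Be_i\Lambda,Y)=H^q(B,e_iYe_i).$$
The inclusions $\Lambda e_i\otimes(e_i\Lambda e_i)^{\otimes q}\otimes e_i\Lambda\subset\Lambda^{\otimes(q+2)}$ lift this multiplication map to bar resolutions. So $r_i$ sends a cochain $c$ to
$$c_i(b_1,\dots,b_q)=e_i\,c(b_1e_i,\dots,b_qe_i)\,e_i.$$

The functor $M\otimes_\Lambda-\otimes_\Lambda N$ is exact, preserves projectives, and has right adjoint $Z\mapsto\mathrm{Mat}_2(Z)$. It sends the two multiplication maps above to $\iota_1$ and $\iota_2$. Applying $\operatorname{Ext}_{A^e}(-,Z)$ to (4) therefore gives an exact sequence
$$\cdots\to H^q(\Lambda,\mathrm{Mat}_2(Z))\xrightarrow{r_1-r_2}H^q(B,Z)\xrightarrow{\ \partial\ }H^{q+1}(A,Z)\to\cdots,\tag{7}$$
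natural in the $A$-bimodule $Z$.

Take $Z=A\otimes A$, so that $\mathrm{Mat}_2(Z)=N\otimes M$. By naturality, $\partial$ is linear for the inner $A$-bimodule structure. Define $\theta$ as the composite
$$U^q(B)\to H^q(B,A\otimes A)\xrightarrow{\ \partial\ }U^{q+1}(A).$$
The construction involves no choices, so $\theta$ commutes with the action of graded automorphisms of $A$.

### Step 2. The bijections (1)

**Lemma 6.1.** Let $\{i,j\}=\{1,2\}$. If either of the maps
$$Ye_j\otimes_Be_j\Lambda e_i\to Ye_i,\qquad e_i\Lambda e_j\otimes_Be_jY\to e_iY$$
is bijective, then $r_i$ is bijective in all degrees.

*Proof.* By symmetry it suffices to treat the first case. Put $e=e_i$, and consider the bimodule map
$$Y\to\operatorname{Hom}_{B^{op}}(\Lambda e,Ye),\qquad y\mapsto(\lambda\mapsto y\lambda).$$
It is the direct sum of $Ye\to\operatorname{Hom}_{B^{op}}(B,Ye)$ and $Ye_j\to\operatorname{Hom}_{B^{op}}(e_j\Lambda e,Ye)$. The first map is bijective. So is the second, by the hypothesis and the invertibility of $e_j\Lambda e$. Hence
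$$\operatorname{Hom}_{\Lambda^e}(X,Y)=\operatorname{Hom}_{\Lambda\otimes B^{op}}(Xe,Ye),$$
naturally in $X$.

The functor $X\mapsto Xe$ is exact. It preserves projectives, because $\Lambda e$ is projective over $B$. So the same identity holds for Ext. This functor turns $\Lambda e\otimes_Be\Lambda\to\Lambda$ into an isomorphism, which proves the lemma. ∎

Both $B$ and $\Lambda$ are $FP_\infty$, so their Hochschild cohomology commutes with direct sums. Put
$$X_m=H^q(\Lambda,N\otimes M_m),\qquad Y_m=H^q(B,A\otimes A_m).$$
Then $r_1(X_m)\subset Y_m$ and $r_2(X_m)\subset Y_{m+1}$. By (3) and Lemma 6.1, $r_2:X_m\to Y_{m+1}$ is bijective for $m\ge0$, and $r_1:X_m\to Y_m$ is bijective for $m<0$.

By Lemma 2.2, $r_1-r_2$ is injective for every $q$, and its image has complement $Y_0$. Hence $U^0(A)=0$, and $\partial$ restricts to a bijection
$$H^q(B,A\otimes B)\to U^{q+1}(A).$$
Since $B$ is $FP_\infty$ and $A$ is flat over $B$, the inner right action identifies the source with $U^q(B)\otimes_BA$. This is the first bijection in (1).

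The second is obtained in the same way from $X_m=H^q(\Lambda,N_m\otimes M)$ and $Y_m=H^q(B,A_m\otimes A)$, with the roles of $r_1$ and $r_2$ exchanged.

### Step 3. The commutation rule (2)

Let $x$ be a basis of $P$ on each side, with $xb=\sigma(b)x$. On cochains, $*$ denotes the inner action and juxtaposition the outer action. Take
$$Y=N_0\otimes M_0=\Lambda e_2\otimes e_1\Lambda\subset N\otimes M.$$
Then $e_1Ye_1=P\otimes B$, $e_2Ye_2=B\otimes P$ and $e_1Ye_2=P\otimes P$.

Let $u=[w]\in U^q(B)$. By Lemma 6.1, there is a cocycle $c$ of $\Lambda$ with values in $Y$ such that $[c_2]=[x*w]$. We claim that
$$[c_1]=[(\sigma_*w)*x].\tag{8}$$
Since $\partial(r_1-r_2)=0$, this claim implies (2).

Let $K$ be the Hochschild complex of $B$ with coefficients in $P\otimes P$, where the left action is twisted by $\sigma$. Define chain maps $\Phi:C^\bullet(B,P\otimes B)\to K$ and $\Psi:C^\bullet(B,B\otimes P)\to K$ by
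$$(\Phi f)(b_1,\dots,b_q)=f(\sigma b_1,\dots,\sigma b_q)\,x,\qquad(\Psi f)(b_1,\dots,b_q)=x\,f(b_1,\dots,b_q).$$
The map $\Phi$ is an isomorphism. If $w(b_1,\dots,b_q)=\sum w'\otimes w''$, then $\Psi(x*w)$ and $\Phi((\sigma_*w)*x)$ both take the value $\sum xw'\otimes xw''$. So (8) will follow once $\Psi c_2-\Phi c_1$ is shown to be a coboundary.

Regard $x$ as an element of $e_1\Lambda e_2$. Put $b'=\sigma(b)e_1$ and $b''=be_2$, so that $b'x=xb''$. Set
$$h(b_1,\dots,b_{q-1})=\sum_{j=0}^{q-1}(-1)^je_1\,c(b_1',\dots,b_j',x,b_{j+1}'',\dots,b_{q-1}'')\,e_2,$$
with $h=0$ if $q=0$. Now expand the identity
$$0=\sum_{j=0}^{q}(-1)^je_1\,(dc)(b_1',\dots,b_j',x,b_{j+1}'',\dots,b_q'')\,e_2.$$
The terms with an argument $b_j'x$ or $xb_j''$ cancel in pairs. The two terms in which $x$ acts from outside give $\Psi c_2-\Phi c_1$. The remaining terms give $-dh$. Thus $\Psi c_2-\Phi c_1=dh$, which proves (8).

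For a basis of $Q$, exchange the indices $1$ and $2$ throughout.

### Step 4. Arbitrary rank

Define $\theta$ inductively as the composite
$$U^q(B)\xrightarrow{\theta'}U^{q+n-1}(A')\xrightarrow{\theta''}U^{q+n}(A).$$
Here $\theta''$ is the rank one map for $A'\subset A$. Steps 1–3 apply to it, because $A'$ is $FP_\infty$. The composite commutes with graded automorphisms, and (1) follows by induction.

For $i<n$, rule (2) follows by induction, since $\theta''$ is an $A'$-bimodule map. For $i=n$, the element $x$ is a basis of $A[\pm1]$ over $A'$ on each side. So $xr=\tilde\sigma(r)x$ defines a graded automorphism $\tilde\sigma$ of $A'$ extending $\sigma$. By Step 3,
$$x\,\theta''(\theta'u)=\theta''(\tilde\sigma_*\theta'u)\,x=\theta''(\theta'\sigma_*u)\,x.$$

### Step 5. The consequences

By (1) and faithful flatness, $U^{q+n}(A)=0$ if and only if $U^q(B)=0$. For a nonzero smooth algebra $R$, one has $\operatorname{hd}R=\max\{q:U^q(R)\ne0\}$. If $A$ is smooth, so is $B$ by Theorem A, and part 1 follows.

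By Lemma 2.1(c), $U^{d+n}(A)$ is invertible exactly when $U^d(B)$ is. With Theorem A(2), this proves part 2.

For part 3, the bijections (1) show that $\theta(\omega)$ is a basis of $U^{d+n}(A)$ on each side. It defines a Nakayama automorphism $\nu$ extending $\nu_B$. By (2),
$$\theta(\omega)x_i=u_i\,\theta(\sigma_{i*}\omega)\,x_i=u_ix_i\,\theta(\omega).$$
Also $\omega=\sigma_i^{-1}(u_i^{-1})\,\sigma_{i*}^{-1}\omega$, so the same computation gives $\nu(y_i)=\sigma_i^{-1}(u_i^{-1})y_i=y_iu_i^{-1}$. ∎

## 7. Proof of Corollary E, and examples

Apply the fundamental local isomorphism [Ha, III.7] to the diagonal of $\operatorname{Spec}B$. It gives $U^q(B)=0$ for $q\neq d$, and
$$U:=U^d(B)\cong\operatorname{Hom}_B(\Omega^d_{B/k},B),$$
compatibly with automorphisms. So if $A$ is smooth, it is twisted Calabi–Yau of dimension $d+n$ by Theorem D.

Suppose $\eta$ generates $\Omega^d_{B/k}$, and let $\omega$ be the dual generator. The units in Theorem D(3) are then given by $\sigma_i(\eta)=u_i\eta$. Hence an invariant $\eta$ makes a smooth $A$ Calabi–Yau. Taking $\eta=dz_1\wedge\dots\wedge dz_d$ gives the formula in part 2. The smoothness criterion in part 2 is Theorem C(2) combined with the Jacobian criterion.

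It remains to show that a Calabi–Yau $A$ has an invariant $\eta$. By (1) and (2),
$$X=U^{d+n}(A)=\bigoplus_g\theta(U)v_g$$
is a graded bimodule. All the $a_i$ are nonzero by Theorem C, and $U$ is torsion-free. So the product of nonzero homogeneous elements of $X$ and $A$ is nonzero.

Choose $\xi$ with $X=\xi A$ and $r\xi=\xi r$ for all $r\in A$. Write a nonzero homogeneous element of $X$ as $\xi r$. Comparing lexicographically highest and lowest terms shows that $\xi$ is homogeneous, say $\xi=\theta(u)v_g$. Then $\theta(U)=\xi A_{-g}\subset\theta(uB)$, so $u$ generates $U$.

If $g_i\ge0$, then $x_i$ commutes with $v_g$, and $x_i\xi=\xi x_i$ gives $\sigma_{i*}u=u$. If $g_i<0$, use $y_i$ instead. The generator of $\Omega^d_{B/k}$ dual to $u$ is therefore invariant. ∎

**Example 1 (higher rank imposes new conditions).** Let $\operatorname{char}k\ne2$ and $B=k[z_1,z_2,z_3]$. For $i=1,2$, let $\sigma_i$ send $z_i$ to $z_i+1$ and fix the other variables. Put
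$$a_1=z_3-z_1^2,\qquad a_2=z_3-z_2^2-c\qquad(c\in k).$$
Both rank one algebras $B(\sigma_i,a_i)$ are Calabi–Yau. The rank two algebra is Calabi–Yau of dimension $5$ if $c\ne0$. If $c=0$, it has infinite global dimension, because $a_1$ and $a_2$ have the same linear part at the origin.

**Example 2 (the $FP_\infty$ hypothesis cannot be dropped).** Let $F$ be the free group on two generators, and let $G$ be the kernel of a surjection $F\to\mathbb Z$. The smooth algebra $kF$ is a GWA over $B=kG$ with $a=1$. The group $G$ is not finitely generated, so neither $B$ nor $\Lambda(kF)\cong\mathrm{Mat}_2(B)$ is smooth.

**Example 3 (nondegeneracy cannot be dropped from Theorem B).** For $B=k$ and $a=0$, both $B$ and $B/(a)$ are smooth, but $A=k[x,y]/(xy)$ is not. Theorems A, C and D do apply to such algebras.

Bell–Rogalski algebras with noninvertible ideals and twisted GWAs of other Cartan types need not be Weyl extensions, and are not treated here.

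## References

[Ba1] V. V. Bavula, *Generalized Weyl algebras and their representations*, St. Petersburg Math. J. 4 (1993), 71–92.

[Ba2] V. V. Bavula, *Global dimension of generalized Weyl algebras*, in Representation Theory of Algebras (Cocoyoc, 1994), CMS Conf. Proc. 18, 1996.

[BR] J. Bell and D. Rogalski, *$\mathbb Z$-graded simple rings*, Trans. Amer. Math. Soc. 368 (2016), 4461–4496.

[Bu] R.-O. Buchweitz, *Morita contexts, idempotents, and Hochschild cohomology, with applications to invariant rings*, arXiv:math/0301347.

[CPS] E. Cline, B. Parshall and L. Scott, *Stratifying endomorphism algebras*, Mem. Amer. Math. Soc. 124 (1996).

[Di] W. Dicks, *Mayer–Vietoris presentations over colimits of rings*, Proc. London Math. Soc. (3) 34 (1977), 557–576.

[Ga] J. Gaddis, *The Weyl algebra and its friends: a survey*, arXiv:2305.01609.

[GRW] J. Gaddis, D. Rosso and R. Won, *Higher rank Bell–Rogalski algebras*, arXiv:2506.20393.

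[Ha] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

[Ho] T. J. Hodges, *Noncommutative deformations of type-A Kleinian singularities*, J. Algebra 161 (1993), 271–290.

[Jo] D. A. Jordan, *Krull and global dimension of certain iterated skew polynomial rings*, Contemp. Math. 130 (1992), 201–213.

[L1] L.-Y. Liu, *Homological smoothness and deformations of generalized Weyl algebras*, arXiv:1304.7117.

[L2] L.-Y. Liu, *On homological smoothness of generalized Weyl algebras over polynomial algebras in two variables*, arXiv:1711.05970.

[LM] P. Le Meur, *Smash products of Calabi–Yau algebras by Hopf algebras*, arXiv:1512.01045.

[LWW] L.-Y. Liu, S.-Q. Wang and Q.-S. Wu, *Twisted Calabi–Yau property of Ore extensions*, arXiv:1205.0893.

[Zh] R. Zhu, *Skew Calabi–Yau property of faithfully flat Hopf Galois extensions*, arXiv:2501.02830.
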